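\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.84]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iu}{\mathtt{i}}
\newcommand{\ex}[1]{\mathtt{e}^{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\econv}{e_{\mathrm{conv}}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{\underline{#1}}:}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{result}{Main result}
\numberwithin{equation}{section}

\begin{document}

\title{Stable binary oscillations and invariant tori at arbitrary energy\\ in Fermi-Pasta-Ulam-Tsingou chains}
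\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is an old question whether an FPUT chain keeps a positive measure of invariant tori when its length grows at fixed energy per particle. The known KAM theorems apply near equilibrium, below an energy that depends on the number $N$ of particles. We remove this restriction for rings with even $N$ and a class of asymmetric potentials. For every inverse power law, every density, and every even $N\geq4$, all energy surfaces apart from a discrete set carry tori of positive measure, so the dynamics on them is not ergodic. For the original cubic model the same is true below an explicit energy per particle that does not depend on $N$.

The proof has two parts. We first study the periodic wave that consists of repeated binary collisions and solves a scalar shape ODE. For convex potentials and arbitrary amplitudes we show that its linear stability on all even rings is equivalent to a single inequality for the linearized shape ODE, and we verify this inequality. We then construct tori near the wave. Its multipliers are resonant at all energies, but the resonant normal form depends meromorphically on the energy, and a twist condition can be continued from the harmonic limit.
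\end{abstract}

\noindent Keywords: \emph{FPUT chains, zone-boundary mode, Floquet multipliers, KAM tori, ergodic hypothesis}

\smallskip\noindent MSC (2020): 37K60, 37J40, 37J25, 70H14

{\scriptsize\tableofcontents}

\section{Introduction}

Fermi, Pasta, Ulam, and Tsingou \cite{FPU55} expected that a chain of particles with nonlinear springs would distribute its energy evenly among all modes. Their simulations did not show this, and KAM theory was soon proposed as an explanation. The usual objection is that it covers only energies which become negligible in long chains. Heuristic and numerical work points to statistical behavior above a threshold \cite{IC66,BSBL70}, and the fate of this threshold in the thermodynamic limit is still debated \cite{BGVZ24}. In this paper we show that, for a class of standard potentials, there is no threshold above which the chain is ergodic in the strict sense.

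We consider a ring of $N$ particles with distances $r_j$ and momenta $p_j$, which evolve by
\begin{align}\label{e:fpu}
\dot r_j=p_{j+1}-p_j\,,\qquad \dot p_j=\Phi'(r_j)-\Phi'(r_{j-1})\,,\qquad j\in\Z_N\,.
\end{align}
Fixing a mean distance $\ell$ and imposing $\sum r_j=N\ell$, $\sum p_j=0$, we obtain a Hamiltonian system with $N-1$ degrees of freedom. Its energy and its energy surfaces are
\begin{align*}
H=\sum_{j}\Big(\tfrac12p_j^2+\Phi(r_j)-\Phi(\ell)\Big)\,,\qquad \Sigma_{N,e}=\{H=Ne\}\,,
\end{align*}
and each $\Sigma_{N,e}$ carries the microcanonical measure.

The application of KAM theory to such chains was proposed by Nishida \cite{Nis71} and made rigorous by Rink \cite{Rin01,Rin06} and by Henrici and Kappeler \cite{HK08,HK09}. These results concern a fixed $N$ and an $N$-dependent neighborhood of the equilibrium; see \cite{BCM26} for a recent survey. Rom-Kedar and Turaev \cite{RT22} found tori for a fixed number of repelling particles in a container at sufficiently high energy, using motions that keep the particles apart. We know of no earlier result that gives tori of positive measure in a non-integrable FPUT chain at a fixed $e>0$ for arbitrarily large $N$.

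Our tori surround the \emph{binary oscillation}, also called the zone-boundary mode or $\pi$-mode. Its stability has a literature of its own. For the quartic chain it is unstable except at energies that vanish as $N\to\infty$, see \cite{BB83,Yos04}. Asymmetric potentials were studied, mainly numerically, in \cite{SP94,CNA02}, and an $N$-independent stability threshold was observed for the cubic chain. A stability proof for general potentials and large amplitudes seems to be missing.

\subsection{Setting of the problem and main results}

\begin{assumption}[potential and ring]\label{a:pot}
The number $N\geq4$ is even, and $\Phi$ is real-analytic near $\ell$ with $\Phi''(\ell)>0$.
\end{assumption}

Let $(\ell-\rho_0,\ell+\rho_0)$ be the largest interval of this form on which $\Phi$ is analytic with $\Phi''>0$, and let $\econv\in(0,\infty]$ be the limit of $\frac12\Phi(\ell-\rho)+\frac12\Phi(\ell+\rho)-\Phi(\ell)$ as $\rho\uparrow\rho_0$. For $0<e<\econv$ the \emph{shape ODE}
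\begin{align}\label{e:shape}
\ddot X=2\big(\Phi'(Y)-\Phi'(X)\big)\,,\qquad Y:=2\ell-X\,,\qquad \tfrac18\dot X^2+\tfrac12\Phi(X)+\tfrac12\Phi(Y)-\Phi(\ell)=e
\end{align}
has a unique solution that attains its minimum at $t=0$. It is periodic, and we call its period $2\tau$. The binary oscillation is the traveling wave $r_j(t)=X(t-j\tau)$, $p_j=-\frac12\dot r_j$, which lies in $\Sigma_{N,e}$ for every even $N$. With
\begin{align*}
a(t):=\Phi''\big(X(t)\big)\,,\qquad b(t):=\Phi''\big(Y(t)\big)\,,\qquad v^*(t):=v(\tau-t)
\end{align*}
our stability criterion reads
\begin{align}\tag{C}\label{e:C}
\int_0^\tau\frac{\dot v^2}{a}\dd t\;\geq\;\int_0^\tau(v+v^*)^2\dd t\qquad\text{for all}\quad v\in\mathsf H^1_0(0,\tau)\,.
\end{align}
It does not involve $N$. The following statement combines Theorem \ref{t:stab} and Lemma \ref{l:valid}.

\begin{result}[linear stability at arbitrary amplitude]\label{r:stab}
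Let $0<e<\econv$.
\begin{enumerate}
\item \emph{\underline{Sharp criterion}}. If \eqref{e:C} holds, then on every even ring all Floquet multipliers transversal to the family of binary oscillations are semisimple and lie on the unit circle. If \eqref{e:C} fails, the wave is exponentially unstable on every sufficiently long even ring.
\item \emph{\underline{Validity}}. Condition \eqref{e:C} holds in each of the following cases:
\begin{enumerate}
\item $(\Phi''')^2\leq\Phi''\Phi''''\leq\frac32(\Phi''')^2$ on the range of $X$;
\item $\Phi$ is a cubic polynomial;
\item $\Phi''\Phi''''<2(\Phi''')^2$ at $\ell$, and $e$ is sufficiently small.
\end{enumerate}
\end{enumerate}
\end{result}

We set $\Gamma:=\Phi''\Phi''''/(\Phi''')^2$ and denote by $e_*\leq\econv$ the largest value such that \eqref{e:C} holds for all $0<e<e_*$. This value is independent of $N$, and it is positive if $\Gamma(\ell)<2$.

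\begin{result}[invariant tori at fixed energy per particle]\label{r:kam}
Suppose that $\Phi'''(\ell)\neq0$ and $0\leq\Gamma(\ell)\leq\frac32$. For every even $N\geq4$ there is a set $\mathcal E_N$ without accumulation points in $(0,e_*)$ such that the following holds for all $e\in(0,e_*)\setminus\mathcal E_N$. Every neighborhood of the binary oscillation in $\Sigma_{N,e}$ contains a set of positive measure that is filled by invariant tori of dimension $N-1$. In particular, the flow on $\Sigma_{N,e}$ is not ergodic.
\end{result}

Thus, for all but countably many $e<e_*$, ergodicity fails for all even $N\geq4$ at once. The main examples are as follows.
\begin{enumerate}
\item For $\Phi(r)=r^{-m}$ with $m>0$ we have $\Gamma\equiv(m+3)/(m+2)$. Hence $e_*=\infty$ for every $\ell>0$.
\item For the cubic model $\Phi(r)=\frac12r^2+\frac13r^3$, $\ell=0$, we have $\Gamma=0$ and $e_*=\econv=\frac18$. The numerical stability threshold in \cite{CNA02} is $e\approx0.183$ and lies outside the convex range.
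\item For the Lennard-Jones potential $r^{-12}-2r^{-6}$ one finds
\[
\Gamma=1+\frac{14-30y-36y^2}{(14+6y)^2}\,,\qquad y=\frac{7r^6}{13-7r^6}\,.
\]
This gives $e_*=\infty$ for $(2\ell)^6\leq13/28$. In the unstressed case $\ell=1$ we have $\Gamma(\ell)=53/63$, so the result applies with some $e_*>0$.
\end{enumerate}

\subsection{Discussion and proof strategy}

Our linear analysis has parallels with the work of Herrmann and Matthies \cite{HM15,HM17} on fast solitary waves. They regard such a wave as a sequence of two-body collisions, write the lattice equation as a convolution with a tent map, and show that the even and the odd solution of the linearized collision ODE decide the spectrum. We apply the collision picture to a wave with positive energy density, where a tent map also appears, but our argument differs in three ways.
\begin{enumerate}
\item In \cite{HM17} the shape ODE is an approximation for large speeds. For the binary oscillation it is exact, so we need no small parameter and replace error estimates by inequalities.
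\item Exponential weights are not available on a ring, and all wave numbers must be controlled at once. We do this by a min-max argument and by the observation that the relevant quadratic form is affine in the cosine of the wave number.
\item The background does not disperse, so nonlinear information has to come from KAM theory. The reflection symmetry produces resonances at every energy. We split them by exciting some modes more strongly than others, and we continue the resulting twist condition analytically from $e=0$, where the normal form is known from \cite{HK08}.
\end{enumerate}
Hill's determinant, positive supersolutions, amplitude hierarchies, and the analytic continuation of non-degeneracy conditions are classical devices, and we claim no novelty for them.

We give no lower bound for the measure of the tori that is uniform in $N$, so our results do not contradict thermalization for most initial data. We also do not show that $\mathcal E_N$ is empty. Odd rings, fixed ends, and the unstressed quartic chain are not covered.

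\section{Linear stability of binary oscillations}\label{s:lin}

In this section we fix $0<e<\econv$ and prove Main result \ref{r:stab}. The profile $X$ is even and satisfies $X(t+\tau)=X(\tau-t)=Y(t)$, so $b=a(\cdot+\tau)=a^*$. Its derivative $w:=\dot X$ has the sign $(-1)^i$ on $(i\tau,(i+1)\tau)$ and is the odd solution of the \emph{linearized shape ODE}
\begin{align}\label{e:linshape}
\ddot w=-2(a+b)w\,.
\end{align}

\subsection{Heuristic arguments and overview}

We insert the perturbation $\ex{\iu\kappa j}A(t)$ of $r_j$ for even $j$ and $\ex{\iu\kappa j}B(t)$ for odd $j$ into the linearization of \eqref{e:fpu}. This gives
\begin{align}\label{e:bloch}
\ddot A=-2aA+2c\,bB\,,\qquad \ddot B=-2bB+2c\,aA\,,\qquad c:=\cos\kappa\,.
\end{align}
On a ring, the perturbations transversal to the family of waves correspond to $\kappa=2\pi k/N\in(0,\pi)$. A time shift by $\tau$ exchanges $a$ and $b$. The monodromy matrix is therefore the square of the real $4\times4$ matrix
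\begin{align*}
M_\kappa:\ (A,B,\dot A,\dot B)(0)\ \mapsto\ (B,A,\dot B,\dot A)(\tau)\,.
\end{align*}
The next two paragraphs are motivation only and are not used in the proofs.

{\bf Hard-sphere limit.} For hard spheres, $M_\kappa$ has the double eigenvalues $\ex{\pm\iu\kappa}$. Stability means that the smooth potential splits them along the unit circle. We therefore look for one eigenvalue $\ex{\iu\theta}$ on each side of $\theta=\kappa$.

{\bf Role of the shape ODE.} For an algebraic singularity of order $m$ and $e\to\infty$, a rescaling turns \eqref{e:shape} into the equation $\bar Y''=\frac2{m+1}\bar Y^{-m-1}$ from \cite{HM17}. Condition \eqref{e:C} formally becomes the positivity of $v\mapsto-(\bar Y^{m+2}v')'-2v$ on the half-line. The derivative of the even solution of the linearized shape ODE is annihilated by this operator and does not change sign. In \S\ref{s:valid} we find a substitute for this function at finite energy.

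\subsection{Convolution form of the eigenvalue problem}

Fix $\kappa\in(0,\pi)$. For $\theta\in(0,\pi)$ let $\mathsf L_\theta$ be the space of functions $F=\sum_{n}F_n\ex{\iu(\theta+n\pi)t/\tau}$ with the inner product of $\mathsf L^2(0,2\tau)$. We define a Fourier multiplier $\cD_\theta$ and a quadratic form $\cN$ by
\begin{align}\label{e:D}
(\cD_\theta F)_n=\frac{2\tau^2\big(1-(-1)^nc\big)}{(\theta+n\pi)^2}F_n\,,\qquad \cN(F):=\int_0^{2\tau}\frac{|F|^2}{a}\dd t\,.
\end{align}
The operator $\sqrt a\,\cD_\theta\sqrt a$ is positive and of trace class. Its eigenvalues $\mu_1(\theta)\geq\mu_2(\theta)\geq\dots$ are the min-max values of $\langle\cD_\theta F,F\rangle/\cN(F)$ and depend continuously on $\theta$. They are linked to $M_\kappa$ by a version of Hill's formula, cf.\ \cite{BT10}.

\begin{lemma}[characteristic polynomial]\label{l:hill}
For $\theta\in(0,\pi)$ we have
\begin{align}\label{e:hill}
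\ex{-2\iu\theta}\det\big(M_\kappa-\ex{\iu\theta}\big)=-4\sin^2\theta\,\prod_{j\geq1}\big(1-\mu_j(\theta)\big)\,.
\end{align}
Both sides equal $P(\cos\theta)$ for a real quadratic polynomial $P$ with leading coefficient $4$.
\end{lemma}

\begin{proof}
Set $\lambda=\ex{\iu\theta}$ and write \eqref{e:bloch} on $[0,\tau]$ as $-\ddot U=\cV U$ with $U=(A,B)$. Let $\mathcal BU:=(B,A,\dot B,\dot A)(\tau)$, and let $\cG$ be the inverse of $-\partial_t^2$ under the boundary condition $\mathcal BU=\lambda(U,\dot U)(0)$. We identify $U$ with $A\in\mathsf L_\theta$ via $B=\lambda^{-1}A(\cdot+\tau)$. Then $\cV U$ corresponds to $2aA-2c\lambda^{-1}(aA)(\cdot+\tau)$, so $\cG\cV$ corresponds to $\cD_\theta\,a$. Hence $\det(1-\cG\cV)=\prod(1-\mu_j)$.

Let $\cG_0$ be the inverse of $-\partial_t^2$ with zero initial data, let $\mathcal F$ map initial data to solutions of $\ddot U=0$, and put $M^0:=\mathcal B\mathcal F$. Then
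\[
\cG=\cG_0-\mathcal F(M^0-\lambda)^{-1}\mathcal B\cG_0\,,\qquad \mathcal B\cG_0\cV(1-\cG_0\cV)^{-1}\mathcal F=M_\kappa-M^0\,.
\]
Since $\cG_0\cV$ is a trace-class Volterra operator, $\det(1-\cG_0\cV)=1$. We obtain
\[
\det(1-\cG\cV)=\det(M_\kappa-\lambda)/\det(M^0-\lambda)\,,
\]
and $\det(M^0-\lambda)=(\lambda^2-1)^2$ gives \eqref{e:hill}. Finally, the right hand side of \eqref{e:hill} is real, so the real and monic characteristic polynomial is palindromic.
\end{proof}

\subsection{Estimates from the linearized shape ODE}

We first treat the hard-sphere value $\theta=\kappa$, for which $\cD_\theta$ is the convolution with a tent map.

\begin{lemma}[lower bound at $\theta=\kappa$]\label{l:mid}
We have $\mu_2(\kappa)>1$.
\end{lemma}

\begin{proof}
For $\theta=\kappa$ the symbol in \eqref{e:D} is $4\tau^2\xi^{-2}\sin^2(\xi/2)$ with $\xi=\kappa+n\pi$. Hence $\cD_\kappa F=\Lambda*F$ with $\Lambda(t)=\max\{\tau-|t|,0\}$. Moreover $w=\Lambda*(aw)$. Indeed, both sides have the same second derivative by \eqref{e:linshape}, and both have mean zero because $aw=\partial_t\Phi'(X)$.

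Let $f_i$ be the restriction of $aw$ to $[i\tau,(i+1)\tau]$, extended by zero, and set $k_{ij}:=\int_\R f_i\,(\Lambda*f_j)\dd t$. These numbers are symmetric and invariant under $(i,j)\mapsto(i+2,j+2)$. The support of $\Lambda$ and the signs of $w$ imply
\[
k_{ij}=0\quad\text{for }|i-j|\geq2\,,\qquad k_{i,i+1}<0\,,\qquad \sum_jk_{ij}=\int_\R f_iw\dd t=\int_\R\frac{f_i^2}a\dd t\,.
\]
The functions $F=\sum\zeta_if_i$ with $\zeta_{i+2}=\ex{2\iu\kappa}\zeta_i$ form a two-dimensional subspace of $\mathsf L_\kappa$, on which
\[
\langle\cD_\kappa F,F\rangle-\cN(F)=-k_{01}|\zeta_1-\zeta_0|^2-k_{12}|\zeta_2-\zeta_1|^2\,.
\]
This is positive for $F\neq0$ because $\ex{2\iu\kappa}\neq1$.
\end{proof}

To study $\theta\to0$ and $\theta\to\pi$ we consider $2\tau$-periodic functions $F$ with mean zero. Let $v$ be the primitive of $F$ with mean zero and define
\[
u_\pm:=v\mp v(\cdot+\tau)\,,\qquad \cA_\pm(F):=\int_0^{2\tau}|u_\pm|^2\dd t\,.
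\]
The form $\cA_+$ has the symbol $4\tau^2/(n\pi)^2$ for odd $n$ and vanishes on even $n$. For $\cA_-$ it is the other way round.

\begin{lemma}[upper bounds at the end points]\label{l:end}
There is $q<1$ with $\cA_-\leq q\,\cN$. The inequality $\cA_+\leq\cN$ holds on a subspace of codimension one, and it holds on the whole space if and only if \eqref{e:C} is satisfied.
\end{lemma}

\begin{proof}
It suffices to consider real $F$. The Cauchy-Schwarz inequality gives
\[
\dot u_\pm^2\leq(a+b)\big(F^2/a+F(\cdot+\tau)^2/b\big)\,,
\]
and therefore
\begin{align}\label{e:cs}
\int_0^\tau\frac{\dot u_\pm^2}{a+b}\dd t\leq\cN(F)\,,\qquad\qquad \cA_\pm(F)=2\int_0^\tau u_\pm^2\dd t\,,
\end{align}
where both integrands are $\tau$-periodic. By \eqref{e:linshape}, the function $\dot w$ solves
\begin{align}\label{e:sl}
-\partial_t\big(\dot u/(a+b)\big)=\lambda u
\end{align}
with $\lambda=2$. By \eqref{e:shape} it vanishes precisely on $\frac\tau2+\tau\Z$.

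\step{The form $\cA_-$} The function $u_-$ is $\tau$-periodic with mean zero. Let $\lambda_1$ be the first positive $\tau$-periodic eigenvalue of \eqref{e:sl}. An eigenfunction has at least two zeros per period and is not a multiple of $\dot w$. If $\lambda_1\leq2$, Sturm's comparison theorem would force $\dot w$ to vanish twice per period $\tau$, which is false. Hence \eqref{e:cs} gives the claim with $q=2/\lambda_1$.

\step{The form $\cA_+$} We have $u_+(\cdot+\tau)=-u_+$. Since $\dot w$ is the Dirichlet ground state of \eqref{e:sl} on $(-\frac\tau2,\frac\tau2)$, \eqref{e:cs} yields $\cA_+(F)\leq\cN(F)$ whenever $u_+(\frac\tau2)=0$. This is one linear condition, and it holds for all odd $F$.

Even and odd functions are orthogonal with respect to both forms, so only even $F$ remain. In this case $v$ is odd, its restriction is an arbitrary element of $\mathsf H^1_0(0,\tau)$, and $u_+=v+v^*$ on $[0,\tau]$. The inequality $\cA_+\leq\cN$ is then exactly \eqref{e:C}.
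\end{proof}

\subsection{Computation of the multipliers}

\begin{theorem}[stability criterion]\label{t:stab}
If \eqref{e:C} holds, then for every $\kappa\in(0,\pi)$ the eigenvalues of $M_\kappa$ are $\ex{\pm\iu\theta_1}$ and $\ex{\pm\iu\theta_2}$ with $0<\theta_1<\kappa<\theta_2<\pi$. If \eqref{e:C} fails, then $M_\kappa$ has a real eigenvalue larger than $1$ for all sufficiently small $\kappa>0$.
\end{theorem}

\begin{proof}
\step{Limit forms} We remove the factor $\ex{\iu\theta t/\tau}$ from $F$, which does not change $\cN$. As $\theta\to0$, the form $\langle\cD_\theta F,F\rangle$ restricted to $\{F_0=0\}$ converges in norm to
\[
\cA_{(c)}:=\tfrac{1+c}2\cA_++\tfrac{1-c}2\cA_-\,.
\]
As $\theta\to\pi$, its restriction to $\{F_{-1}=0\}$ converges to $\cA_{(-c)}$ after an index shift.

\step{Stability} Under \eqref{e:C}, Lemma \ref{l:end} and $|c|<1$ give $\cA_{(\pm c)}\leq q'\cN$ with $q'<1$. By the min-max principle, $\mu_2(\theta)<1$ for $\theta$ near $0$ and near $\pi$. Lemma \ref{l:mid} and continuity provide $\theta_1<\kappa<\theta_2$ with $\mu_2(\theta_i)=1$. By Lemma \ref{l:hill} we have found all four eigenvalues.

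\step{Instability} If \eqref{e:C} fails and $c$ is close to $1$, there is a function $\hat F$ with mean zero and $\cA_{(c)}(\hat F)>\cN(\hat F)$. The symbol for $n=0$ grows like $\theta^{-2}$. Testing with the constants and with the span of $\hat F$ and the constants, we find
\[
\liminf_{\theta\to0}\mu_1(\theta)\sin^2\theta>0\,,\qquad \liminf_{\theta\to0}\mu_2(\theta)>1\,.
\]
The codimension-one statement in Lemma \ref{l:end} gives $\limsup_{\theta\to0}\mu_3(\theta)<1$. Moreover, $\sum_{j\geq2}\mu_j$ is bounded by the trace of the compression to $\{F_0=0\}$ and hence stays bounded. Now \eqref{e:hill} implies $P(1)<0$. So $P$ has a root $\frac12(\lambda+\lambda^{-1})>1$, and $\lambda>1$ is an eigenvalue of $M_\kappa$.
\end{proof}

\subsection{Validity of the criterion}\label{s:valid}

\begin{lemma}[sufficient conditions]\label{l:valid}
Condition \eqref{e:C} holds in the cases (a), (b), (c) of Main result \ref{r:stab}.
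\end{lemma}

\begin{proof}
Condition \eqref{e:C} says that $\cL v:=-\partial_t(\dot v/a)-2(v+v^*)$ is a non-negative operator under Dirichlet conditions on $(0,\tau)$.

\step{An identity} We set
\[
v_0:=\sqrt a\,w\,,\qquad g:=\Phi'''/(\Phi'')^{3/2}\,,\qquad f:=\Phi'''/\Phi''\,.
\]
Then $v_0>0$ on $(0,\tau)$, $v_0^*=\sqrt b\,w$, and $\dot v_0/a=\frac12g(X)w^2+\dot w/\sqrt a$. Differentiating once more and using \eqref{e:linshape} we get
\[
\partial_t(\dot v_0/a)=\tfrac12g'(X)w^3+\tfrac12g(X)w\dot w-2(a+b)w/\sqrt a\,.
\]
We insert $\dot w=2\int_X^Y\Phi''\dd r$ and $b-a=\int_X^Yf\,\Phi''\dd r$ and arrive at
\begin{align}\label{e:super}
\frac{\cL v_0}{w}=-\tfrac12g'(X)w^2+\frac1{\sqrt a}\Big((\sqrt b-\sqrt a)^2+\int_X^Y\big(f(r)-f(X)\big)\Phi''(r)\dd r\Big)\,.
\end{align}

\step{Case (a)} The two inequalities mean $f'\geq0$ and $g'\leq0$, so $\cL v_0\geq0$. For $v\in\mathsf C^\infty_c(0,\tau)$, Picone's inequality gives
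\[
\int\frac{\dot v^2}{a}\geq-\int\partial_t\Big(\frac{\dot v_0}a\Big)\frac{v^2}{v_0}\geq2\int v^2+\int\Big(\frac{v_0^*}{v_0}v^2+\frac{v_0}{v_0^*}(v^*)^2\Big)\geq\int(v+v^*)^2\,,
\]
and \eqref{e:C} follows by density.

\step{Case (b)} Here $a+b$ is constant and $\pi^2/\tau^2=2(a+b)$. For $u=v+v^*$, the Cauchy-Schwarz and Wirtinger inequalities yield $2\int\dot v^2/a\geq\int\dot u^2/(a+b)\geq2\int u^2$.

\step{Case (c)} We may assume $\Phi''(\ell)=1$ and write $\alpha=\Phi'''(\ell)$, $\beta=\Phi''''(\ell)$. Let $\rho$ be the amplitude of $X$. As $e\to0$ we have $\tau\to\pi/2$ and $X=\ell-\rho\cos2t+o(\rho)$ in $\mathsf C^1$, so \eqref{e:super} becomes
\[
\cL v_0=\rho^2v_0\big((3\alpha^2-2\beta)\sin^22t+(2\beta-\alpha^2)\cos^22t+o(1)\big)\,.
\]
For $e=0$ the lowest eigenvalue of $\cL$ is $0$. It is simple with eigenfunction $\sin2t$, so the ground state of $\cL$ converges to this function. Pairing the last formula with the ground state shows that the lowest eigenvalue is $\rho^2(2\alpha^2-\beta+o(1))>0$.
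\end{proof}

\section{Invariant tori near binary oscillations}\label{s:kam}

We now fix an even $N\geq4$ and prove Main result \ref{r:kam}. After rescaling time and energy we have $\Phi''(\ell)=1$, and we set
\[
\gamma:=\Gamma(\ell)-1\in[-1,\tfrac12]\,,\qquad \eta:=\frac{\Phi'''(\ell)^2}{8N}\,,\qquad s_k:=\Big|\sin\frac{\pi k}N\Big|\,,\qquad d_k:=1-\gamma s_k^2\,.
\]

\subsection{Known results on normal forms and KAM theory}

Let $\sigma$ be the shift $j\mapsto j+1$. The normal modes of the harmonic ring give complex symplectic coordinates $z_k$, $k\in\Z_N\setminus\{0\}$, with $\dot z_k=\iu\,\partial H/\partial\bar z_k$, and $\sigma$ multiplies $z_k$ by $\ex{2\pi\iu k/N}$. The quadratic part of $H$ is $2S$, where $S:=\sum s_kI_k$ and $I_k:=|z_k|^2$. We also write
\[
\cK:=\Z_N\setminus\{0,N/2\}\,,\qquad k':=N/2-k\,,\qquad \Pi_k:=z_k\bar z_{-k}z_{k'}\bar z_{-k'}\quad\text{for }1\leq k\leq N/4\,.
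\]

\begin{theorem}[Beukers-Rink, Henrici-Kappeler]\label{t:hk}
\quad
\begin{enumerate}
\item No $\sigma$-invariant cubic monomial Poisson-commutes with $S$. The $\sigma$-invariant quartic monomials that do are the $I_kI_l$, the $\Pi_k$, and the $\bar\Pi_k$.
\item An analytic, symplectic, near-identity map that commutes with $\sigma$ transforms $\frac12H$ into
\begin{align}\label{e:hk}
S+\eta\big(2\gamma S^2+(1-\gamma)I_{N/2}^2+W\big)+O(|z|^5)\,.
\end{align}
Here
\[
W=\sum_{k\in\cK}d_kI_k^2-8\gamma\sum_{1\leq k<N/4}s_ks_{k'}\re\Pi_k-\gamma\re\Pi_{N/4}\,,
\]
and the last term is present only if $4$ divides $N$.
\end{enumerate}
\end{theorem}

The first part is the resonance lemma from \cite{Rin01}, see also \cite{HK08}. The second is the normal form for even rings from \cite{HK08}, restated in \cite[Theorem 1.1]{HK09}, with its terms regrouped. The transformation commutes with $\sigma$ because it is generated by $\sigma$-invariant polynomials.

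\begin{theorem}[KAM, see \cite{Poe82,Poe01}]\label{t:kam}
Let $h$ be real-analytic near $I_*\in\R^n$ with $\det D^2h(I_*)\neq0$, and let $\mathcal U$ be a small complex neighborhood of $\{I_*\}\times\mathbb T^n$. Then there is $\varepsilon_0>0$ with the following property. For every $\omega\in\R^n$ and every real-analytic $f$ with $\sup_{\mathcal U}|f|<\varepsilon_0$, the Hamiltonian $\langle\omega,I\rangle+h(I)+f(I,\varphi)$ has invariant Lagrangian tori with Diophantine flow that fill a compact subset of $\mathcal U$ of positive measure.
\end{theorem}

The uniformity in $\omega$ is contained in the standard statement. The smallness condition depends on the integrable part only through bounds for its Hessian and the inverse Hessian, and the measure estimate for non-Diophantine vectors in a ball does not depend on the center of the ball.

\subsection{Normal form along the family of waves}

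The binary oscillations lie in the invariant plane fixed by $\sigma^2$. In this plane we use action-angle variables $(J,\phi)$ with $\phi=\pi t/\tau$, and we keep the transversal coordinates $z=(z_k)_{k\in\cK}$. Near the wave we can solve $H=Ne$ in the form $J=J_e-K(e,\phi,z)$ with analytic $K$ and $K(e,\phi,0)=0$. The orbits in $\Sigma_{N,e}$, parameterized by $\phi$, are then the solutions for the time-periodic Hamiltonian $K$, see \cite[\S45]{Arn89}. The shift symmetry reads
\begin{align}\label{e:sym}
K(e,\phi+\pi,\sigma z)=K(e,\phi,z)\,.
\end{align}
In particular, $K$ is invariant under $\sigma^2$ and has no terms linear in $z$. We denote by $\cT$ the flow from $\phi=0$ to $\phi=\pi$ followed by $\sigma^{-1}$. This map is symplectic and commutes with $\sigma^2$, and we put $T:=D\cT(0)$.

\begin{lemma}[Floquet coordinates]\label{l:floq}
For $0<e<e_*$ there is a linear symplectic change of $z$, periodic in $\phi$ and locally analytic in $e$, that preserves \eqref{e:sym} and turns the quadratic part of $K$ into $\langle\nu,I\rangle$. The frequencies $\nu_k=\nu_{-k}$ are analytic in $e$ and tend to $s_k$ as $e\to0$. The transformed $K$ is also invariant under a linear map that replaces each $z_k$ by a unimodular multiple of $z_{-k}$.
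\end{lemma}

\begin{proof}
The complexified $z$-space is the sum of the four-dimensional eigenspaces of $\sigma^2$ with eigenvalues $\ex{2\iu\kappa}$, $\kappa=2\pi k/N\in(0,\pi)$. On each of them $T$ acts as $\ex{-\iu\kappa}M_\kappa$. By Theorem \ref{t:stab}, the joint eigenvalues of $\sigma^2$ and $T$ are simple and unimodular. This remains true at $e=0$, where $T=\sigma^{-1}\mathrm{diag}(\ex{\iu\pi s_k})$, because $0<s_k,s_{k'}<1<s_k+s_{k'}$ for $0<k<N/2$.

The joint eigenvectors are thus locally analytic in $e$ and mutually orthogonal for the Hermitian form associated with the symplectic form. As this form is non-degenerate, its sign on each eigenvector cannot change with $e$. Continuing the normalized eigenvectors from $e=0$, we obtain a real symplectic matrix $C$ that commutes with $\sigma^2$ and satisfies
\[
C^{-1}TC=\sigma^{-1}\ex{\pi L}\,,\qquad L=\mathrm{diag}(\iu\nu_k)\,.
\]
Let $U(\phi)$ be the fundamental solution of the linearized flow, so that $U(\phi+\pi)=\sigma U(\phi)T$. Then $V(\phi):=U(\phi)C\ex{-\phi L}$ satisfies $V(\phi+\pi)\sigma=\sigma V(\phi)$ and is the desired transformation.

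Finally, the reflection $\mathcal R:(r_j,p_j)\mapsto(r_{-j},-p_{1-j})$ is a symplectic symmetry that fixes each binary oscillation pointwise. It commutes with $U(\phi)$ and satisfies $\mathcal R\sigma=\sigma^{-1}\mathcal R$. It therefore maps the $k$-th eigenvector to a unimodular multiple of the $(-k)$-th one, and $\nu_k=\nu_{-k}$. Hence $V^{-1}\mathcal RV=C^{-1}\mathcal RC$ is independent of $\phi$ and has the stated form.
\end{proof}

\begin{lemma}[resonant normal form]\label{l:nf}
For $e$ outside a discrete subset of $(0,e_*)$, an analytic, $\phi$-periodic, symplectic change of $z$ transforms $K$ into
\begin{align}\label{e:nf}
\langle\nu,I\rangle+Z+O(|z|^5)\,,\qquad Z=\langle QI,I\rangle+\sum_{1\leq k\leq N/4}2\re(G_k\Pi_k)\,.
\end{align}
The coefficients $Q_{kl}=Q_{lk}=Q_{-k,-l}$ and $|G_k|^2$ are meromorphic functions on $(0,e_*)$. As $e\to0$ they satisfy
\begin{align}\label{e:lim}
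\begin{gathered}
Q_{kl}\to\eta\big((1-\gamma)s_ks_l+d_k\delta_{kl}\big)\,,\\
|G_k|\to4\eta|\gamma|s_ks_{k'}\quad(k<N/4)\,,\qquad |G_{N/4}|\to\tfrac12\eta|\gamma|\,.
\end{gathered}
\end{align}
\end{lemma}

\begin{proof}
\step{A second chart for small energies} In the coordinates of Theorem \ref{t:hk} we put
\[
\epsilon^2=Ne/2\,,\qquad z_{N/2}=\epsilon\sqrt J\ex{\iu\phi}\,,\qquad z_k=\epsilon\zeta_k\quad(k\in\cK)\,,\qquad S_1:=\sum_{k\in\cK}s_k|\zeta_k|^2\,.
\]
We solve $H=Ne$ for $-J$ by means of \eqref{e:hk} and drop a function of $\phi$. This gives the reduced Hamiltonian
\begin{align}\label{e:small}
\big(1-2\eta(1-\gamma)\epsilon^2\big)S_1+\epsilon^2Z_0(\zeta)+\epsilon^3R(\epsilon,\phi,\zeta)\,,\qquad Z_0:=\eta\big((1-\gamma)S_1^2+W\big)\,.
\end{align}
Here $R$ is analytic near $\epsilon=0$, $\zeta=0$, satisfies \eqref{e:sym}, and is $O(|\zeta|^2)$.

The sections $\phi=0$ of the two charts are $\sigma^2$-invariant and are mapped to each other by the flow. After undoing the scaling by $\epsilon$, the two maps $\cT$ are thus conjugate by a symplectic map that commutes with $\sigma^2$. Since the joint eigenvalues are simple at $\epsilon=0$, the Floquet transformation for \eqref{e:small} can be chosen as $\mathrm{id}+O(\epsilon^3)$, and
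\begin{align}\label{e:nu}
\nu_k=s_k\big(1-2\eta(1-\gamma)\epsilon^2\big)+O(\epsilon^3)\,.
\end{align}

\step{Resonances} We use the coordinates of Lemma \ref{l:floq}. By \eqref{e:sym}, a monomial $\ex{\iu n\phi}z^{l^+}\bar z^{l^-}$ with $l=l^+-l^-$ can occur only if
\begin{align}\label{e:sel}
\textstyle\sum_kl_kk+nN/2\equiv0\pmod N\,.
\end{align}
It can be removed if its divisor $n+\langle l,\nu\rangle$ does not vanish. For degree at most four and $e$ in a compact interval, only finitely many divisors can be small.

Suppose that a divisor vanishes identically in $e$. Then \eqref{e:nu} and $\gamma\neq1$ give $n=0$ and $\langle l,s\rangle=0$. By \eqref{e:sel} and Theorem \ref{t:hk}, a cubic or quartic monomial with this property is one of those in $Z$. All other divisors are analytic and vanish only on a discrete set. Outside this set, two Birkhoff steps produce \eqref{e:nf}. These steps preserve the symmetries, which gives $Q_{kl}=Q_{-k,-l}$. They involve only divisions by the divisors, so the coefficients are meromorphic in $e$.

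\step{Independence of the chart} In normal form coordinates we have $\cT=T\circ\exp(\pi X_Z)+O(|z|^4)$, where $X_Z$ is the Hamiltonian vector field of $Z$. Consider a symplectic conjugacy between two such maps that commutes with $\sigma^2$. Its linear part commutes with $T$ and $\sigma^2$, so it only rotates the individual $z_k$.

A monomial is invariant under $T$ and $\sigma^2$ precisely if its divisor vanishes for some $n$ that satisfies \eqref{e:sel}. The quadratic part of the conjugacy is generated by an invariant cubic polynomial and therefore vanishes. The cubic part changes $\pi Z$ by a term $\chi\circ T-\chi$, which contains no invariant monomial. Hence $Q$ and the $|G_k|$ are the same in both charts.

\step{The limit $e\to0$} We normalize \eqref{e:small}. After the Floquet step its cubic terms are $O(\epsilon^3)$. By \eqref{e:nu} and Theorem \ref{t:hk}, all cubic divisors are bounded below in modulus by a multiple of $\epsilon^2$. The cubic generating function is therefore $O(\epsilon)$ and changes the quartic terms by $O(\epsilon^4)$. The resonant quartic part is thus $\epsilon^2(Z_0+O(\epsilon))$. Undoing the scaling gives $Z=Z_0+O(\epsilon)$, which is \eqref{e:lim}.
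\end{proof}

\subsection{Splitting of the resonances and twist condition}\label{s:twist}

The set $\cK$ splits into the \emph{quartets} $\{k,-k,k',-k'\}$ with $1\leq k<N/4$ and, if $4$ divides $N$, the \emph{pair} $\{N/4,-N/4\}$. We denote the modes of the pair by $+$ and $-$.

In each quartet we choose a \emph{leading} mode. We number the four modes by $1,\dots,4$ such that $1$ is the leading one, $s_1=s_2$, $s_3=s_4$, and the resonant term reads $2\re(Gz_1\bar z_2z_3\bar z_4)$. Any of the four modes can be the leading one. We then fix a vector $I^0$, independent of $e$, that is positive on the leading modes and zero elsewhere, and define
\begin{align}\label{e:h}
\begin{gathered}
\varpi:=2QI^0\,,\qquad \Delta:=\varpi_1-\varpi_2+\varpi_3-\varpi_4\quad\text{for each quartet}\,,\\
h(\cI):=\langle Q\cI,\cI\rangle+\sum_{\text{quartets}}\frac{|G|^2I^0_1}{\Delta}\big(\cI_2\cI_3+\cI_3\cI_4-\cI_2\cI_4\big)\,.
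\end{gathered}
\end{align}

\begin{lemma}[twist in the harmonic limit]\label{l:twist}
For every such choice, each $\Delta$ has a positive limit as $e\to0$, and $h$ converges to a positive definite quadratic form.
\end{lemma}

\begin{proof}
By \eqref{e:lim} we have $\Delta\to2\eta d_1I_1^0>0$. The limit of $h/\eta$ is the sum of the non-negative term $(1-\gamma)\langle s,\cI\rangle^2$, the term $d_+(\cI_+^2+\cI_-^2)$ if the pair exists, and one block
\[
d_1(\cI_1^2+\cI_2^2)+\frac{d_3+g}2(\cI_3+\cI_4)^2+\frac{d_3-g}2(\cI_3-\cI_4)^2+2g\,\cI_2(\cI_3-\cI_4)
\]
for each quartet. Here $g:=4\gamma^2y(1-y)/d_1$ with $y:=s_1^2=1-s_3^2$. The block is positive definite if $d_1(d_3-g)>2g^2$. On the one hand,
\[
d_1(d_3-g)=1-\gamma-3\gamma^2y(1-y)\geq1-\gamma-\tfrac34\gamma^2\,.
\]
On the other hand, $-1\leq\gamma\leq\frac12$ implies
\[
\frac{|\gamma|y(1-y)}{1-\gamma y}\leq\max\Big\{\frac{y(1-y)}{1+y},\,\frac{y(1-y)}{2-y}\Big\}\leq3-2\sqrt2\,,
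\]
so $2g^2\leq32(3-2\sqrt2)^2\gamma^2\leq\gamma^2$. Finally, the concave function $1-\gamma-\frac74\gamma^2$ is positive at $\gamma=-1$ and at $\gamma=\frac12$, and hence in between.
\end{proof}

If the pair exists, we distinguish two cases.
\begin{itemize}
\item[(A)] For some mode $j$ in a quartet, $Q_{j,+}-Q_{j,-}$ does not vanish identically in $e$. We then make $j$ a leading mode and choose $I^0$ such that $\varpi_+-\varpi_-$ does not vanish identically.
\item[(B)] We have $Q_{j,+}\equiv Q_{j,-}$ for all modes $j$ in the quartets. Then $\varpi_+\equiv\varpi_-$.
\end{itemize}
Let $h_1$ be the restriction of $h$ to the quartet variables. We define $\mathcal E_N$ as the exceptional set of Lemma \ref{l:nf} together with the zeros and poles of all $\Delta$, of $\det D^2h$, of $\det D^2h_1$, and of
\begin{align}\label{e:pair}
\varpi_+-\varpi_-\quad\text{in case (A)}\,,\qquad\qquad (Q_{++}-Q_{+-})^2-|G_{N/4}|^2\quad\text{in case (B)}\,.
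\end{align}
The last function tends to $\eta^2\big((1-\frac\gamma2)^2-\frac{\gamma^2}4\big)=\eta^2(1-\gamma)>0$ as $e\to0$. In view of Lemma \ref{l:twist}, none of these meromorphic functions vanishes identically. Hence $\mathcal E_N$ has no accumulation point in $(0,e_*)$.

\begin{lemma}[nearly integrable form]\label{l:near}
Let $e\in(0,e_*)\setminus\mathcal E_N$. For all small $\delta>0$ there are analytic action-angle coordinates $(\cI,\varphi)$ on an open set within distance $O(\delta^5)$ of $z=0$ in which, after a constant rescaling of the symplectic form, $K$ becomes
\begin{align}\label{e:near}
\langle\nu+\delta^{10}\varpi,\cI\rangle+\delta^{12}\hat h(\cI)+O(\delta^{13})\,.
\end{align}
Here $\nu$, $\varpi$, and $\hat h$ do not depend on $\delta$, $\det D^2\hat h\neq0$, and the error estimate holds on a complex domain in $(\cI,\varphi,\phi)$ that does not depend on $\delta$.
\end{lemma}

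\begin{proof}
\step{Scaling} In \eqref{e:nf} we substitute $z_k=\delta^5(I_k^0+\delta^2\cI_k)^{1/2}\ex{\iu\varphi_k}$ for the leading modes and $z_k=\delta^6\zeta_k$, $\cI_k=|\zeta_k|^2$ for all others. We divide by $\delta^{12}$ and drop a constant to get
\[
\langle\nu+\delta^{10}\varpi,\cI\rangle+\delta^{11}\sum_{\text{quartets}}(u+\bar u)+\delta^{12}\big(\langle Q\cI,\cI\rangle+E\big)+O(\delta^{13})\,.
\]
Here $u:=G\sqrt{I_1^0}\,\ex{\iu\varphi_1}\bar\zeta_2\zeta_3\bar\zeta_4$, while $E:=2\re(G_{N/4}\zeta_+^2\bar\zeta_-^2)$ if the pair exists and $E:=0$ otherwise.

\step{The quartets} With the bracket for which $\dot f=\{f,K\}$ we have
\[
\{u,\langle\nu,\cI\rangle\}=0\,,\qquad \{u,\langle\varpi,\cI\rangle\}=\iu\Delta u\,,\qquad \{u,\bar u\}=-\iu|G|^2I_1^0\big(\cI_2\cI_3+\cI_3\cI_4-\cI_2\cI_4\big)\,,
\]
and the functions $u,\bar u$ of different quartets commute. The time-one map of $\delta\sum(u-\bar u)/(\iu\Delta)$ thus removes the terms of order $\delta^{11}$ and adds $-\delta^{12}\sum\{u,\bar u\}/(\iu\Delta)$. By \eqref{e:h} we arrive at
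\[
\langle\nu+\delta^{10}\varpi,\cI\rangle+\delta^{12}\big(h(\cI)+E\big)+O(\delta^{13})\,.
\]
If $E=0$, we pass to polar coordinates for the $\zeta_k$, away from $\zeta_k=0$, and take $\hat h=h$. In case (A) we do the same after removing $E$ by the time-one map of a Hamiltonian of size $\delta^2$. This is possible because $\nu_+=\nu_-$ and $\varpi_+\neq\varpi_-$.

\step{The pair in case (B)} Now let $G_{N/4}\neq0$. With $\vartheta:=\frac12\arg G_{N/4}$ we introduce the Hopf variables
\[
x_1+\iu x_2:=2\ex{\iu\vartheta}\zeta_+\bar\zeta_-\,,\qquad x_3:=\cI_+-\cI_-\,,\qquad \varrho:=\cI_++\cI_-=|x|\,.
\]
The linear terms and the mixed terms of $h$ depend on the pair only through $\varrho$. We denote the quartet actions by $\cI'$, complete the square using $\det D^2h_1\neq0$, and recall $Q_{++}=Q_{--}$. This gives
\[
h+E=h_1(\cI'+\varrho\,\xi)+F\,,\qquad F=c_0\varrho^2+\tfrac12|G_{N/4}|(x_1^2-x_2^2)+\tfrac12(Q_{++}-Q_{+-})x_3^2
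\]
for some vector $\xi$ and some constant $c_0$. By \eqref{e:pair}, $F$ is an Euler top with three distinct coefficients, and it commutes with $\varrho$.

Inside a region bounded by the separatrices we use analytic action-angle variables for the pair. One action is $\varrho$, and the other, $\jmath$, is the enclosed symplectic area on the reduced sphere divided by $2\pi$. By homogeneity $F=\varrho^2f(\jmath/\varrho)$, and the Hessian determinant of $F$ is $2ff''-(f')^2$.

If this determinant vanished identically, then $(f')^2$ would be a constant multiple of $f$. The period $2\pi/|f'|$ of the reduced flow on the sphere $\varrho=1$ would then be proportional to $|f|^{-1/2}$. This is impossible, because the period diverges logarithmically at the separatrix energy. We can therefore choose a point where $D^2F$ is invertible. Near this point $\hat h:=h_1(\cI'+\varrho\,\xi)+F(\varrho,\jmath)$ has an invertible Hessian in the actions $(\cI',\varrho,\jmath)$. The linear terms stay linear in these actions, and we keep the names $\cI$, $\nu$, $\varpi$.
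\end{proof}

\subsection{Existence of tori and conclusion}

\begin{proof}[Proof of Main result \ref{r:kam}]
Let $e\in(0,e_*)\setminus\mathcal E_N$. We add to \eqref{e:near} a new action $\cI_0$ that is conjugate to $\phi$, and we call the resulting autonomous Hamiltonian $\mathcal H$. For $\cI_0$ in a bounded set we have
\[
\delta^{-12}\mathcal H+\tfrac12\mathcal H^2=\big(\text{linear function of }\cI_0,\cI\big)+\hat h(\cI)+\tfrac12\big(\cI_0+\langle\nu,\cI\rangle\big)^2+O(\delta)\,.
\]
The nonlinear integrable part is independent of $\delta$ and has an invertible Hessian. For small $\delta$, Theorem \ref{t:kam} with $n=N-1$ provides invariant tori that fill a compact set of positive measure.

Each torus lies in a level set of $\mathcal H$, where the flow is that of $\mathcal H$ up to a constant change of time. Every level set is a graph over the $(\phi,\cI,\varphi)$-space. Dropping $\cI_0$ therefore maps the tori to invariant $(N-1)$-tori of the time-periodic Hamiltonian \eqref{e:near}. By Fubini's theorem their union has positive measure.

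Undoing all transformations, we obtain invariant tori in $\Sigma_{N,e}$ within distance $O(\delta^5)$ of the binary oscillation. The microcanonical measure has a smooth positive density in the coordinates $(\phi,z)$, so their union has positive measure. For small $\delta$ its complement has positive measure as well, and the flow is not ergodic.
\end{proof}

On these tori all Fourier modes other than the zone-boundary mode stay as small as we like for all times. Equipartition thus fails on a set of positive measure.

\appendix
\section{List of symbols}

\begin{tabular}{lll}
$\ell$, $e$, $\Sigma_{N,e}$ & mean distance, energy per particle, energy surface & \S1\\
$\econv$, $e_*$ & end of the convex range and of the stable range & \S1.1\\
$X$, $Y$, $\tau$ & solution of the shape ODE and its half period & \eqref{e:shape}\\
$a$, $b$, $w$ & $\Phi''(X)$, $\Phi''(Y)$, $\dot X$ & \S1.1, \eqref{e:linshape}\\
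$\kappa$, $M_\kappa$ & wave number and half-period monodromy matrix & \eqref{e:bloch}\\
$\cD_\theta$, $\cN$, $\mu_j$ & Fourier multiplier, weighted norm, min-max values & \eqref{e:D}\\
$\gamma$, $\eta$, $s_k$, $d_k$ & coefficients of the harmonic limit & \S\ref{s:kam}\\
$K$, $\cT$, $\nu$ & reduced Hamiltonian, return map, frequencies & \eqref{e:sym}, Lemma \ref{l:floq}\\
$Z$, $Q$, $G_k$ & resonant quartic normal form & \eqref{e:nf}\\
$\varpi$, $\Delta$, $h$ & frequency shifts, detuning, twist & \eqref{e:h}
\end{tabular}

\end{document}
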